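\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Pol}{{\mathcal P}}

\begin{document}

\title{On the smoothing of hyperbolic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic complete intersection curves in $\PP^3$ which are not limits of nonsingular hyperbolic curves, in every bidegree $(a,b)$ with $a\ge 2$ and $b\ge 4$. Using torsion points of a cubic, we also construct an isolated complete intersection singularity which survives all its small hyperbolic perturbations. As a consequence, Nuij's approximation theorem fails for complete intersections in every positive dimension and every codimension greater than one.
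\end{abstract}

\maketitle

\section{Introduction}

A real subscheme $X$ of $\PP^n$ of pure dimension $m$ is \textit{hyperbolic} with respect to a real linear subspace $\Lambda$ of dimension $n-m-1$ if $X$ is disjoint from $\Lambda$, and if every real linear subspace of dimension $n-m$ containing $\Lambda$ meets $X$ only at real points. This note deals with the problem of removing the singularities of $X$ by a small deformation which keeps it hyperbolic.

When $X$ is a hypersurface, it is defined by a hyperbolic polynomial in the sense of G{\aa}rding, and the problem was solved by Nuij \cite{Nuij}: every hyperbolic hypersurface is a limit of nonsingular ones. This is one of the basic tools of the subject (see for example \cite{HV}).

In higher codimension the definition is due to Shamovich and Vinnikov \cite{SV}, and the extension of Nuij's results was taken up by Kummer and Shamovich \cite{KS}. They proved that the hyperbolic subschemes form a connected subset of the Hilbert scheme, and that the nonsingular ones lie in its interior. They gave sufficient conditions for a hyperbolic smoothing to exist, including a criterion for nodes. They also pointed out that one cannot expect it to exist in general, since a scheme may have no smoothing at all.

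This difficulty does not arise for complete intersections. A general perturbation of their equations is nonsingular. Moreover, nonsingular hyperbolic complete intersections exist in every multidegree, as one sees by perturbing a fibre product of nonsingular hyperbolic hypersurfaces. To our knowledge, it was not known whether Nuij's theorem extends to them. We show that it does not, for two different reasons.

We use coordinates $[x:y:z:w]$ on $\PP^3$, take $\Lambda=\{z=w=0\}$, and write equations in the chart $w=1$. The first obstruction is a global one.

\begin{thm}\label{global}
For any $a\ge 2$ and $b\ge 4$, there exist real polynomials $f$ and $g$ of degrees $a$ and $b$, defining a reduced hyperbolic curve in $\PP^3$, such that every hyperbolic curve defined by real polynomials of these degrees close enough to $f$ and $g$ has a real singular point.
\end{thm}

Apart from plane curves, this covers all bidegrees except $(2,2)$, $(2,3)$ and $(3,3)$, which we leave undecided. The singular points which persist in Theorem \ref{global} are nodes, and each of them alone has a local hyperbolic smoothing. Our main result is that there is also an obstruction concentrated at a single point.

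Let $\Omega$ be the open unit polydisc of $\CC^3$. Denote by $\HH$ the space of bounded holomorphic functions on $\Omega$ which are real on $\Omega\cap\RR^3$, with the supremum norm. We call a pair of real holomorphic functions \textit{hyperbolic} if each of their common zeros $(x,y,z)$ with $z\in\RR$ is real.

\begin{thm}\label{local}
For any $k\ge 7$, there exist real forms $f(x,y,z)$ and $g(x,y,z)$ of degrees $3$ and $k$ with the following properties.
\begin{enumerate}
\item They define a reduced union of $3k$ real lines in $\CC^3$, none of which lies in the plane $z=0$. In particular the pair $(f,g)$ is hyperbolic.
\item For every hyperbolic pair $(F,G)\in\HH^2$ close enough to $(f,g)$, there exist a real point $o\in\Omega$ and a real polynomial $u$ of degree at most $k-4$ such that $F$ and $G+uF$ vanish at $o$ to order at least $3$ and $k$ respectively.
\end{enumerate}
\end{thm}

Thus a hyperbolic perturbation cannot even lower the multiplicity of this singularity. If $F$ and $G$ are polynomials of degrees $3$ and $k$, the conclusion says that the perturbed curve is again a cone.

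We prove Theorem \ref{local} in section \ref{cone}. The proof rests on a rescaling argument, given in section \ref{trunc}, and on the bound for the torsion of rational elliptic surfaces. The proof of Theorem \ref{global} is independent, and is given in section \ref{nodes}.

\begin{cor}
Let $m\ge 1$, $c\ge 2$, $k\ge 7$ and $d_3,\ldots,d_c\ge 1$. There exists a reduced hyperbolic complete intersection of multidegree $(3,k,d_3,\ldots,d_c)$ in $\PP^{m+c}$ such that every hyperbolic variety obtained by a small enough real perturbation of its equations has a real singular point.
\end{cor}

\begin{proof}
Take coordinates $x,y,s_3,\ldots,s_c,z,w,w_2,\ldots,w_m$, and consider the equations
$$f(x,y,z)=g(x,y,z)=0,\qquad \prod_{j=0}^{d_i-1}(s_i-jw)=0\quad (3\le i\le c),$$
with $f$ and $g$ as in Theorem \ref{local}. They define a reduced union of real linear spaces disjoint from $\{z=w=w_2=\cdots=w_m=0\}$, hence a variety which is hyperbolic with respect to this subspace.

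Suppose that a small hyperbolic perturbation has no real singular point. Set $w=1$. By Sard's theorem, we can give small real values to $w_2,\ldots,w_m$ so that the resulting curve has no real singular point either. By the implicit function theorem, the last $c-2$ equations express $s_3,\ldots,s_c$ as small elements of $\HH$. Substituting them in the first two equations gives a hyperbolic pair close to $(f,g)$ whose differentials are independent at all its real zeros. This contradicts Theorem \ref{local}.
\end{proof}

\section{Truncation of hyperbolic pairs}\label{trunc}

Let $\Phi_0=(f,g)$ be a pair of real forms in $x,y,z$ of degrees $3$ and $k\ge 4$. We assume that $f$ defines a nonsingular plane cubic, and that the origin is the only common zero of $f$ and $g$ in the complex plane $z=0$. An \textit{extension} of $\Phi_0$ is a pair of real polynomials whose homogeneous parts of highest degree are $f$ and $g$. Extensions are the deformations of negative weight of Pinkham \cite{Pin}. They are also the kind of pieces from which Viro's patchworking \cite{Viro} builds perturbations of a singular point. We go in the opposite direction, and extract an extension from a sequence of perturbations.

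Denote by $\Gamma$ the set of all $\gamma=(v,u)$, where $v\in\RR^3$ and $u$ is a real polynomial of degree at most $k-4$. Writing $X=(x,y,z)$, we set
$$\gamma(F,G)=\big(F(X+v),\ G(X+v)+u(X)F(X+v)\big).$$
These transformations form a group, with $(v',u')(v,u)=(v+v',\,u(X+v')+u'(X))$, and they preserve hyperbolicity. The pairs $\gamma\Phi_0$ are extensions of $\Phi_0$. We say that $\Phi_0$ is \textit{rigid} if all its hyperbolic extensions are of this form.

Let $\Phi=(F,G)$ be a pair of holomorphic functions near the origin. Denote by $F_j$ and $G_j$ the homogeneous parts of degree $j$ of their Taylor series, and by $|\cdot|$ the largest absolute value of a coefficient. We define
$$\rho(\Phi)=\max\Big(\max_{j<3}|F_j|^{\frac1{3-j}},\ \max_{j<k}|G_j|^{\frac1{k-j}}\Big).$$
For $r>0$ and $\gamma=(v,u)$, we also put
$$\Phi^r=\big(r^{-3}F(rX),\ r^{-k}G(rX)\big),\qquad \gamma[r]=\big(rv,\ r^{k-3}u(X/r)\big).$$
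A direct substitution gives
\begin{equation}\label{scale}
\rho(\Phi^r)=\rho(\Phi)/r,\qquad (\gamma[r]\Phi)^r=\gamma(\Phi^r).
\end{equation}
Since $\deg u\le k-4$, the element $\gamma[r]$ tends to the identity as $r$ tends to $0$.

The next proposition says that rigidity, which concerns polynomials only, controls all analytic perturbations.

\begin{prop}\label{truncation}
If $\Phi_0$ is rigid, then it has an open neighbourhood in $\HH^2$ in which every hyperbolic pair satisfies the conclusion of Theorem \ref{local}(2).
\end{prop}

\begin{proof}
Let $K$ be a compact neighbourhood of the identity in $\Gamma$ on which $\|v\|\le 1/2$. The function $(\gamma,\Phi)\mapsto\rho(\gamma\Phi)$ is continuous on $K\times\HH^2$. If $\rho(\gamma\Phi)=0$ for some $\gamma=(v,u)$ in $K$, then the conclusion holds for $\Phi$ with the point $v$ and the polynomial $u(X-v)$.

Suppose therefore that there are hyperbolic pairs $\Phi_n$ tending to $\Phi_0$ such that
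$$r_n=\min_{\gamma\in K}\rho(\gamma\Phi_n)>0,$$
and let the minimum be attained at $\gamma_n$. Since $r_n\le\rho(\Phi_n)$, we have $r_n\to 0$. Any limit point $\gamma=(v,u)$ of the sequence $\gamma_n$ thus satisfies $\rho(\gamma\Phi_0)=0$. The origin is the only singular point of the cone $f=0$, so $v=0$. Then $uf$ has degree less than $k$ and vanishes to order at least $k$, so $u=0$. Hence $\gamma_n$ tends to the identity.

Consider $\Psi_n=(\gamma_n\Phi_n)^{r_n}$. It is defined on the polydisc of radius $1/(2r_n)$, and $\rho(\Psi_n)=1$. So the Taylor terms of its two components of degrees less than $3$ and $k$ respectively are bounded. The terms of degrees $3$ and $k$ tend to $f$ and $g$. By Cauchy's estimates, the sums of the remaining terms are $O(r_n)$ on each compact set. After passing to a subsequence, $\Psi_n$ therefore converges uniformly on compact sets to an extension $\Psi$ of $\Phi_0$.

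This extension is hyperbolic. Indeed, let $z_0\in\RR$. By our assumption on the plane $z=0$, the zeros of $\Psi$ in the plane $z=z_0$ are isolated. An isolated zero of a holomorphic map from $\CC^2$ to $\CC^2$ persists under small perturbations. Hence each of these zeros is a limit of zeros of $\Psi_n$ in the same plane, and those are real.

By rigidity, there is $\gamma\in\Gamma$ such that $\gamma\Psi=\Phi_0$. It follows from (\ref{scale}) that
$$\frac{\rho(\gamma[r_n]\gamma_n\Phi_n)}{r_n}=\rho(\gamma\Psi_n)\longrightarrow\rho(\Phi_0)=0.$$
But $\gamma[r_n]\gamma_n$ tends to the identity, so it lies in $K$ for large $n$. This contradicts the definition of $r_n$.
\end{proof}

\section{Construction of the singularity}\label{cone}

We first construct a rigid pair which defines a multiple line, and then split this line. The curves we start from are classical, and go back to Halphen.

Fix $k\ge 7$. Let $E=\{f=0\}$ be a nonsingular real plane cubic, with the group law whose origin is a real flex. The identity component of its real part is a circle group, so it contains a point $p$ of order exactly $3k$. By Abel's theorem, the divisor $3kp$ is cut out on $E$ by a form $g$ of degree $k$, which can be chosen real. The tangent line at $p$ cuts out a divisor $2p+q$, where $q=-2p$ in the group law. Hence $q\ne p$, and
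\begin{equation}\label{order}
\mbox{the class of the divisor $p-q$ on $E$ has order exactly $k$.}
\end{equation}
We choose real coordinates in which $p=[0:0:1]$ and the tangent line at $p$ is $y=0$. After multiplication by a constant, $f$ is the sum of $yz^2$ and of terms of degree at most $1$ in $z$. The common zero set of $f$ and $g$ in $\CC^3$ is the $z$-axis, so $\Phi_0=(f,g)$ satisfies the assumptions of section \ref{trunc}.

\begin{lemma}\label{lines}
The zero set in $\CC^3$ of a hyperbolic extension $(F,G)$ of $\Phi_0$ is a finite union of lines parallel to the $z$-axis.
\end{lemma}

\begin{proof}
The forms $f(x,y,0)$ and $g(x,y,0)$ have no common factor, so $\CC[x,y,z]/(F,G)$ is a free $\CC[z]$-module of rank $3k$. For each $z$, the system $F=G=0$ thus has $3k$ solutions $(x_i,y_i)$ counted with multiplicity, and their symmetric polynomial functions are polynomials in $z$. As $z$ tends to infinity, the points $(x_i/z,y_i/z)$ tend to the only solution $(0,0)$ of $f(x,y,1)=g(x,y,1)=0$. Hence the polynomial
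$$\sigma(z)=\sum_{i=1}^{3k}(x_i^2+y_i^2)$$
has degree at most $1$. By hyperbolicity it is nonnegative on $\RR$, so it is constant.

It follows that the $x_i$ and the $y_i$ are bounded for $z\in\RR$. Their elementary symmetric functions are then polynomials bounded on $\RR$, hence constants. So $x$ and $y$ take finitely many values on the zero set, which has pure dimension one.
\end{proof}

We use two known facts about complex surfaces. The first is that an irreducible cubic surface which is not rational is a cone. Indeed, a nonsingular cubic surface is rational, and so is an irreducible one with a point of multiplicity two, by projection from this point. The second is that a torsion element of the Mordell--Weil group of a rational elliptic surface has order at most $6$. This is part of the classification of these groups by Oguiso and Shioda \cite{OS}.

\begin{lemma}\label{rigid}
The pair $\Phi_0$ is rigid.
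\end{lemma}

\begin{proof}
Let $(F,G)$ be a hyperbolic extension. The polynomial $F$ has degree $2$ in $z$, and after a real translation the coefficient of $z^2$ is $y$. Any line parallel to the $z$-axis on which $F$ vanishes therefore lies in the plane $y=0$. By Lemma \ref{lines},
\begin{equation}\label{nozero}
\mbox{$F$ and $G$ have no common zero in $\CC^3$ with $y\ne 0$.}
\end{equation}

Let $S\subset\PP^3$ be the cubic surface defined by $F$, and let $E_t$ be its section by the plane $y=tw$. The section $E_\infty$ by the plane $w=0$ is $E$. Hence $S$ is irreducible, and $E_t$ is nonsingular for all but finitely many $t$. The axis $y=w=0$ of this pencil of planes cuts out the divisor $2p+q$ on each nonsingular $E_t$.

Take $t\in\CC^*$ with $E_t$ nonsingular. By (\ref{nozero}), and since $g(q)\ne 0$, the homogenization of $G$ vanishes on $E_t$ only at $p$. It thus cuts out $3kp$, and the rational function $G$ on $E_t$ has divisor
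\begin{equation}\label{divisor}
3kp-k(2p+q)=k(p-q).
\end{equation}
Regard the generic member of the pencil as an elliptic curve over $\CC(t)$ with origin $q$. By (\ref{divisor}), the order of its point $p$ divides $k$. Specializing to the nonsingular member $E_\infty$ and using (\ref{order}), we see that this order is exactly $k$. Since $k\ge 7$, the associated elliptic surface is not rational. It is birational to $S$, so $S$ is a cone.

The vertex of $S$ is not in the plane $w=0$, because $E$ is nonsingular. It is then the only singular point of $S$, so it is real. Translating it to the origin, we obtain $F=f$. The coefficient of $z^2$ is again $y$, so (\ref{nozero}) and (\ref{divisor}) hold in the new coordinates, now for all $t\in\CC^*$.

The functions $G$ and $g$ have the same divisor on $E_t$, so they are proportional on this curve. In other words, for each $t\neq 0$ the quotient
$$\frac{G(tX)}{g(X)}=\sum_{j=0}^k t^j\,\frac{G_j(X)}{g(X)}$$
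does not depend on the point $X$ of the curve $\{f=0,\ y=1\}$. Hence there are constants $c_j$ such that $y^{k-j}G_j=c_jg$ on the cone $f=0$. At $q$ we have $y=0$ and $g\ne 0$, so $c_j=0$ for $j<k$. Thus $f$ divides $G_j$ for all $j<k$, that is, $G=g+uf$ with $u$ real and of degree at most $k-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathcal U$ be the open neighbourhood of $(f,g)$ given by Proposition \ref{truncation} and Lemma \ref{rigid}. Choose distinct real points $p_1,\ldots,p_{3k}$ of $E$, close to $p$, whose sum in the group law is $0$. This is possible because $3kp=0$. They are cut out on $E$ by a real form $g'$ of degree $k$. A nonzero section of $\mathcal O_E(k)$ depends continuously on its divisor, up to a scalar, so $g'$ can be taken as close to $g$ as we wish.

The pair $(f,g')$ defines a reduced union of $3k$ real lines close to the $z$-axis. It lies in $\mathcal U$, and so do its small perturbations. It therefore has both properties required in the theorem.
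\end{proof}

\section{Construction of the nodal curves}\label{nodes}

We now turn to Theorem \ref{global}, and give the letters $f$ and $g$ a new meaning. We may assume that $2\le a\le b$ and $b\ge 4$. Choose distinct numbers $\beta_1,\ldots,\beta_{a-1}$ in the interval $(-\frac12,\frac12)$, and set
$$B(y)=\prod_{i=1}^{a-1}(y-\beta_i),\qquad f=xB(y),\qquad g=\prod_{j=1}^{b}\big(z-j-x-(-1)^jy\big).$$
These polynomials define a union of $ab$ distinct real lines of $\PP^3$, all disjoint from $\Lambda$. This curve is thus reduced and hyperbolic. It has a node at each of the points
$$P_{ij}=\big(0,\ \beta_i,\ j+(-1)^j\beta_i\big),\qquad 1\le i\le a-1,\quad 1\le j\le b.$$
We put $\varepsilon_{ij}=(-1)^j\sign B'(\beta_i)$. We denote by $\Pol_d$ the space of real polynomials of degree at most $d$ in $x,y,z$, which is zero for $d<0$, and we set
$$W=x\Pol_{a-1}+B\Pol_1+g\Pol_{a-b}\subset\Pol_a.$$

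For $(F,G)\in\Pol_a\times\Pol_b$ close to $(f,g)$, the restriction of $F$ to the surface $G=0$ has a unique critical point near $P_{ij}$, which is a real nondegenerate saddle. Its critical value $c_{ij}(F,G)$ is an analytic function of $(F,G)$.

\begin{lemma}\label{signs}
If $(F,G)$ is hyperbolic and close enough to $(f,g)$, then $\varepsilon_{ij}c_{ij}(F,G)\ge 0$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
On the surface $g=0$ near $P_{ij}$, take the coordinates $s=x$ and $t=(-1)^jB(y)/B'(\beta_i)$. Then $f=(-1)^jB'(\beta_i)st$ and $z=z(P_{ij})+s+t+O(t^2)$. Fix a small $\eta>0$ such that $z$ is larger at $(\eta,0)$ and $(0,\eta)$ than at $(0,0)$. By the Morse lemma with parameters, these coordinates deform to real analytic coordinates on $G=0$ in which
$$F=c_{ij}(F,G)+(-1)^jB'(\beta_i)st.$$

If $\varepsilon_{ij}c_{ij}(F,G)<0$, the curve $F=G=0$ has the local equation $st=\delta$, with $\delta$ small and positive. Its real arc $0<s,t\le\eta$ passes near $(0,0)$ and has its ends near $(\eta,0)$ and $(0,\eta)$. So $z$ is not constant on this arc, and attains its minimum at an interior point. The real values slightly below this minimum are taken at nearby nonreal points of the curve, which is therefore not hyperbolic.
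\end{proof}

The next lemma uses the Euler--Jacobi formula to forbid a distribution of signs, a method which is due to Petrovsky \cite{Pet}.

\begin{lemma}\label{jacobi}
If $h\in\Pol_a$ satisfies $\varepsilon_{ij}h(P_{ij})\ge 0$ for all $i$ and $j$, then $h\in W$.
\end{lemma}

\begin{proof}
In the plane $x=0$, the curves $B=0$ and $g=0$ have degrees $a-1$ and $b$, and they meet transversally at the $(a-1)b$ points $P_{ij}$. The Euler--Jacobi formula \cite[Chapter 5]{GH} states that
$$\sum_{i,j}\frac{h(P_{ij})}{B'(\beta_i)\,\frac{\partial g}{\partial z}(P_{ij})}=0$$
whenever $\deg h\le (a-1)+b-3$. This inequality holds here because $b\ge 4$. Since $|\beta_i|<\frac12$, the sign of $\frac{\partial g}{\partial z}(P_{ij})$ is $(-1)^{b-j}$. Each term of the sum is then nonnegative after multiplication by $(-1)^b$, so $h$ vanishes at all the $P_{ij}$. By Max Noether's theorem \cite[Chapter 5]{GH}, the restriction of $h$ to $x=0$ is that of an element of $B\Pol_1+g\Pol_{a-b}$. The difference lies in $x\Pol_{a-1}$.
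\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that there are hyperbolic pairs $(F_n,G_n)$ in $\Pol_a\times\Pol_b$ which tend to $(f,g)$ and define curves without real singular points. Choose a complement $H$ of $W$ in $\Pol_a$. For $G=g$, the map
$$\Pol_1\times\Pol_{a-1}\times\Pol_{a-b}\times H\to\Pol_a,\qquad (A,\widetilde B,u,h)\mapsto A\widetilde B+uG+h$$
is a submersion at $(x,B,0,0)$. By the implicit function theorem with $G$ as a parameter, we can write for large $n$
$$F_n=A_nB_n+u_nG_n+h_n,\qquad (A_n,B_n,u_n,h_n)\to(x,B,0,0),\quad h_n\in H.$$

The curve $A_nB_n=G_n=0$ has a real node near each $P_{ij}$. Hence $h_n\ne 0$, and $c_{ij}(F_n-h_n,G_n)=0$. The derivative of $c_{ij}$ with respect to $F$ at $(f,g)$ is the evaluation at $P_{ij}$, so
$$c_{ij}(F_n,G_n)=h_n(P_{ij})+o(|h_n|).$$
Let $h$ be a limit point of $h_n/|h_n|$. It is a nonzero element of $H$, and $\varepsilon_{ij}h(P_{ij})\ge 0$ for all $i$ and $j$ by Lemma \ref{signs}. Lemma \ref{jacobi} then gives $h\in W$, which is a contradiction.
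\end{proof}

\end{document}
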